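# Classification of the positive entire solutions of Δ²u + u^{−q} = 0 in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q>1$ we classify the positive entire solutions of $\Delta^2u+u^{-q}=0$ in $\mathbb R^3$, with no growth, integrability or symmetry assumption. Every solution is strictly convex. It is uniquely determined by its minimum point, its minimum value and a nonnegative quadratic form at infinity, and all such data occur. We also find the symmetry group and the growth of every solution.

## 1. Introduction

We study
$$\Delta^2u+u^{-q}=0\quad\text{in }\mathbb R^3,\qquad 0<u\in C^4(\mathbb R^3).\tag{1}$$
For $q=7$ this is the constant $Q$-curvature equation. There are no solutions for $0<q\le1$ [CX], so we assume $q>1$ throughout.

### Known results

*Radial solutions.* These were described by McKenna–Reichel [MR], Guerra [G] and Duoc–Ngô [DN].

*Symmetry.* For $q=7$, solutions with exactly linear growth are explicit [CX, L, X]. Guo–Wei–Zhou [GWZ] proved radial symmetry of solutions assumed to have the asymptotics of a radial solution, either one of quadratic growth or, for $1<q<3$, the minimal one. Tài [T] proved radial symmetry for $q>3$ when $u/|x|-L=o(|x|^{-\vartheta})$ with $L,\vartheta>0$.

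*Non-radial solutions.* Hyder–Wei [HW] proved the following three theorems.

1. If $\beta=\frac1{8\pi}\int u^{-q}<\infty$, then after a rigid motion
$$u=(\beta+o(1))|x|+\sum_{i\in I_1}a_ix_i^2+\sum_{i\in I_2}b_ix_i+c,\qquad I_1\cap I_2=\emptyset,\quad a_i>0,\quad |b_i|<\beta .$$
2. For $q>1$ there are non-radial solutions asymptotic to a positive definite quadratic form. Their proof applies to every such form.
3. For $q>7$ there are solutions with $\liminf u/|x|\in(0,\infty)$ and any prescribed value of $\limsup u/|x|^2\in(0,\infty)$.

To our knowledge these are the best previous results, and no uniqueness theorem for non-radial solutions was known. The recent rigidity results of [HJZ] concern the equation with the opposite sign.

### New results

Let $\mathcal Q$ be the cone of nonnegative quadratic forms on $\mathbb R^3$, including the degenerate ones and $0$.

**Theorem 1.** *Let $q>1$.*

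*(a) Every solution of (1) has positive definite Hessian, attains its minimum at exactly one point, and satisfies $u=Q+o(|x|^2)$ at infinity for some $Q\in\mathcal Q$.*

*(b) For every $a>0$ and $Q\in\mathcal Q$ there is exactly one solution $U_{a,Q}$ with*
$$\min U_{a,Q}=U_{a,Q}(0)=a,\qquad U_{a,Q}=Q+o(|x|^2).$$

*(c) The map $(x_0,a,Q)\mapsto U_{a,Q}(\cdot-x_0)$ is a homeomorphism from $\mathbb R^3\times(0,\infty)\times\mathcal Q$ onto the set of all solutions, with the topology of locally uniform convergence.*

**Corollary 2.** *The isometries preserving $U_{a,Q}$ are exactly the orthogonal maps preserving $Q$. Hence every solution is symmetric in three mutually orthogonal planes. A solution is radial about some point if and only if $\lim_{|x|\to\infty}u/|x|^2$ exists. In particular, every solution with $u=o(|x|^2)$ is radial.*

For $Q\in\mathcal Q$ put
$$N=\{Q=0\},\qquad d=\dim N,\qquad p=q-\frac{3-d}2,\qquad 
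\alpha=\begin{cases}\dfrac{d+1}{p+1},&d\ge1,\\[2mm] 4-2q,&d=0.\end{cases}$$
The condition $p<d$ means $q<(3+d)/2$, and it implies $1<\alpha<2$.

**Theorem 3.** *The number $\beta=\frac1{8\pi}\int U_{a,Q}^{-q}$ is finite if and only if $q>(3+d)/2$. As $|x|\to\infty$, the function $v=U_{a,Q}-a-Q$ satisfies*
$$\begin{aligned}
v&=(\beta+o(1))|x| &&\text{if } q>(3+d)/2,\\
v&\asymp |x|(\log|x|)^{1/(d+1)} &&\text{if } q=(3+d)/2,\\
v&\asymp|x|^\alpha &&\text{if } q<(3+d)/2 .
\end{aligned}$$

These results improve each theorem of [HW].

- The first becomes a complete classification with no integrability hypothesis. The coefficients $b_i$ always vanish.
- The second extends to all nonnegative forms, for all $q>1$, and gains uniqueness.
- In the third, $q>7$ is replaced by the sharp condition: such solutions exist **if and only if $q>2$**. For $q>2$ take $d=1$ in Theorem 3. For $q\le2$, Theorems 1 and 3 give $u/|x|\to\infty$ for every solution.

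The main new tool is a pointwise kernel inequality, Lemma 6. It makes the linearized integral equation coercive in a weighted $L^2$ space, using only that the solution increases along rays. The splitting of $u$ into a potential and a polynomial follows [CX, HW]. We also use three classical devices: the Schur test, Pólya peaks, and contraction arguments of Birkhoff–Hopf type.

**Notation.** We write $\hat x=x/|x|$, $B_r=\{|x|<r\}$ and $A_r=\{r/2<|x|\le r\}$. Constants $c,C>0$ never depend on the radii involved.

## 2. The integral equation

For $y\ne0$ put
$$k(x,y)=|x-y|-|y|+x\cdot\hat y,\qquad K\mu(x)=\frac1{8\pi}\int k(x,y)\,d\mu(y).$$
We identify a function $f$ with the measure $f\,dy$. The kernel is convex in $x$, and it vanishes with its gradient at $x=0$. Moreover,
$$0\le k\le\min\Big(2|x|,\frac{|x|^2}{2|y|}\Big),\qquad |\nabla_xk|\le2\min\Big(1,\frac{|x|}{|y|}\Big),\qquad x\cdot\nabla_xk\ge k.\tag{2}$$
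The quadratic bound follows from $2|y||x-y|\le|y|^2+|x-y|^2$.

**Lemma 4.** *Let $0<\sigma_1\le\sigma_2<1$. Let $\mu_n$ be signed Radon measures on $\mathbb R^3\setminus\{0\}$ with $|\mu_n|(A_r)\le C\max(r^{\sigma_1},r^{\sigma_2})$ for all $r>0$. Then*
$$|K\mu_n(x)|\le C'\max(|x|^{1+\sigma_1},|x|^{1+\sigma_2}),$$
*and the $K\mu_n$ are locally Lipschitz, uniformly in $n$. If $\mu_n\to\mu$ vaguely on $\mathbb R^3\setminus\{0\}$, then $K\mu_n\to K\mu$ locally uniformly.*

*Proof.* Sum the bounds (2) over the annuli $A_{2^j}$, $j\in\mathbb Z$. The series converge geometrically at both ends, uniformly in $n$. For the last claim, use also that $k(x,\cdot)$ is continuous away from $0$. ∎

**Proposition 5.** *Theorem 1(a) holds. Moreover, $u$ is a solution with $\min u=u(0)=a$ and $u=Q+o(|x|^2)$ if and only if $u$ is continuous and positive, $\int u^{-q}|y|^{-1}dy<\infty$, and*
$$u=a+Q+K(u^{-q}).\tag{3}$$

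*Proof.* Let $u$ solve (1). Then $\Delta u$ is superharmonic, so the mean of $u$ over the sphere of radius $r$ about $x$ is at most $u(x)+r^2\Delta u(x)/6$. Positivity of $u$ forces $\Delta u\ge0$. The Riesz decomposition of nonnegative superharmonic functions gives
$$\Delta u(x)=c_0+\frac1{4\pi}\int\frac{u^{-q}(y)}{|x-y|}\,dy .$$
In particular $\int u^{-q}/|y|<\infty$.

Put $v=K(u^{-q})$. By (2) and dominated convergence, $v=o(|x|^2)$. Also
$$D^2v(x)=\frac1{8\pi}\int\Big(I-\frac{(x-y)\otimes(x-y)}{|x-y|^2}\Big)\frac{u^{-q}(y)}{|x-y|}\,dy>0 .$$
Thus $u-v-c_0|x|^2/6$ is harmonic and bounded below by $-C(1+|x|^2)$. By the one-sided Liouville theorem it is a polynomial of degree at most two. Hence
$$u=u(0)+\nabla u(0)\cdot x+Q+v$$
for a quadratic form $Q$. Since $u>0$, we have $Q\ge0$, and so $D^2u>0$.

Suppose a set $\{u\le t\}$ with $t>u(0)$ were unbounded. It is closed and convex with nonempty interior, so it would contain a half-infinite cylinder. This contradicts $\int u^{-q}/|y|<\infty$. So $u\to\infty$, and $u$ has a unique minimum point. If that point is $0$, we obtain (3).

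Conversely, (3) implies (1) in distributions, hence classically by elliptic regularity. The remaining properties follow from (2). ∎

We call the functions in Proposition 5 *normalized solutions with data $(a,Q)$*.

## 3. A kernel inequality

For $x,y\neq0$ write
$$r=|x|,\qquad s=|y|,\qquad \eta=1+\hat x\cdot\hat y,\qquad \ell=\tfrac12(r+s+|x-y|).$$
With $D=|x-y|$ we have
$$2sk=r^2-(s-D)^2=4(\ell-D)(\ell-s),\qquad 2rs\eta=(r+s)^2-D^2=4\ell(\ell-D).$$
Therefore
$$k(x,y)=\eta\, r\,(1-s/\ell).\tag{4}$$

Define the nonnegative kernel
$$\kappa(x,y)=\int_0^1 (x\cdot\nabla_xk)(x,ty)\,t^2\,dt=4\int_0^1k(x,ty)\,t^2\,dt-k(x,y).\tag{5}$$
The second expression follows from Euler's relation $(x\cdot\nabla_xk)(x,ty)=(1-t\partial_t)\,k(x,ty)$ and an integration by parts. Put
$$\Gamma(x,y)=\sqrt{\kappa(x,y)\kappa(y,x)},\qquad S(x,y)=\frac12\Big(\frac sr\,k(x,y)+\frac rs\,k(y,x)\Big),$$
$$\Pi(x,y)=\frac\eta2\sqrt{rs}\;\psi\Big(\log\frac rs\Big),\qquad \psi(t)=e^{-|t|/2}-\tfrac12e^{-3|t|/2}+\tfrac1{10}e^{-5|t|/2}.$$

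**Lemma 6.** *The kernel $\Pi$ is positive semidefinite. With $\theta=\sqrt{27/28}<1$,*
$$|S-\Pi|\le\theta\,\Gamma\qquad\text{and}\qquad \Gamma\ge\frac{\eta\,r^2s^2}{3\ell^3}.$$

*Proof.* The Fourier transform of $\psi$ is
$$\widehat\psi(\xi)=\frac1{\xi^2+\frac14}-\frac{3/2}{\xi^2+\frac94}+\frac{1/2}{\xi^2+\frac{25}4}=\frac{12}{(\xi^2+\frac14)(\xi^2+\frac94)(\xi^2+\frac{25}4)}>0 .$$
Hence
$$\Pi(x,y)=\frac1{4\pi}\int\widehat\psi(\xi)\,(1+\hat x\cdot\hat y)\,|x|^{\frac12+i\xi}|y|^{\frac12-i\xi}\,d\xi$$
is positive semidefinite.

The kernels $S,\Pi,\Gamma$ are symmetric and homogeneous of degree one. So we may assume $\ell=1$ and $s\le r$. Put $z=1-r$ and $b=1-s$. The triangle inequality gives
$$0\le z\le s\le r\le1,\qquad r\ge\tfrac12 .$$

*Lower bounds for $\kappa$.* Let $\ell(t)=\frac12(r+ts+|x-ty|)$ and $h(t)=1-ts/\ell(t)$. By (4) and (5),
$$\kappa(x,y)=\tfrac13\eta rJ,\qquad J=4\int_0^1h(t)\,3t^2\,dt-3b .$$
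The function $\ell(t)-ts$ is nonincreasing, so $\ell(t)\ge b+ts$ on $(0,1]$. Also $\ell(t)\ge r$. Consequently
$$h(t)\ge\frac b{b+ts}\ge b,\qquad h(t)\ge1-\frac{ts}r .$$
In particular $h(t)\ge b+s(1-t/r)_+$, which gives
$$J\ge b+sr^3\ge r^3 .$$
The probability measure $3t^2dt$ has mean $3/4$. Jensen's inequality for the convex function $b/(b+ts)$ therefore gives
$$J\ge\frac{4b}{b+3s/4}-3b=\frac{b(7-3b)}{3+b}\ge b(2-b)=1-s^2 .$$
These bounds did not use $s\le r$. Exchanging $x$ and $y$, we get $\kappa(y,x)=\frac13\eta sJ'$ with
$$J'\ge s^3,\qquad J'\ge\frac{z(7-3z)}{3+z}.$$

Now $\Gamma=\frac\eta2T$ and, by (4), $S-\Pi=\frac\eta2X$, where
$$T=\tfrac23\sqrt{rsJJ'}\ge\tfrac23r^2s^2,\qquad X=rz-s^2\Big(1-\frac1{2r}\Big)-\frac{s^3}{10r^2}.$$
This proves the lower bound for $\Gamma$. It remains to show $|X|\le\theta T$.

*Upper bound for $X$.* Since $r\ge\frac12$, we have $X\le rz$. The function $s(1-s^2)$ is concave on $[z,r]$, with endpoint values $rz(1+z)$ and $rz(1+r)$. So $sJ\ge rz(1+z)$, and
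$$T^2\ge\frac49\,r^2z^2\,\frac{(1+z)(7-3z)}{3+z}\ge\frac{28}{27}\,r^2z^2 .$$
The last step uses $3(1+z)(7-3z)-7(3+z)=z(5-9z)\ge0$. Thus $X\le\theta T$.

*Lower bound for $X$.* Since $s\le r$, we have $-X\le s^2(1-\frac2{5r})-rz$. Therefore
$$-X-\tfrac35r^2s^2\le z\Big(\frac{s^2(3r^2+3r-2)}{5r}-r\Big)\le z\Big(\frac{4r}5-r\Big)\le0 .$$
Hence $-X\le\frac35r^2s^2\le\frac9{10}T\le\theta T$. ∎

## 4. The equation on a ball

Call $P\in C^1(\overline B_R)$ *admissible* if $P>0$ and $x\cdot\nabla P\ge0$. For admissible $P$ and $0\le\lambda\le1$, consider
$$u=P+\lambda K(\mathbf 1_{B_R}u^{-q}),\qquad 0<u\in C(\overline B_R).\tag{6}$$
Every solution of (6) lies in $C^1(\overline B_R)$.

**Lemma 7.** *Let $u$ solve (6) with $\lambda>0$, and put $V=\lambda q\,u^{-q-1}\mathbf 1_{B_R}$.*

*(i) There is an absolute constant $C_0$ such that $\int_{A_r}V\le C_0/r$ for all $r>0$.*

*(ii) If $w,g\in C(\overline B_R)$ and $w+K(Vw)=g$, then*
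$$\int\frac{Vw^2}{|x|^2}\le\frac1{(1-\theta)^2}\int\frac{Vg^2}{|x|^2}.$$

*Proof.* Put $h=x\cdot\nabla u$. By (2) and (6), $h>0$ away from $0$. In $B_R$ we have $Vh=-\lambda\, x\cdot\nabla(u^{-q})$. Integrating along the ray through $y\in B_R\setminus\{0\}$ gives
$$\lambda u^{-q}(y)\ge\lambda u^{-q}(y)-\lambda u^{-q}(R\hat y)=\int_0^1(Vh)(y/t)\,\frac{dt}t,$$
where $Vh$ is extended by zero. Apply $x\cdot\nabla$ to (6), insert this bound, and replace $y$ by $ty$. Since $x\cdot\nabla P\ge0$ and $x\cdot\nabla_xk\ge0$, we obtain
$$h(x)\ge\frac1{8\pi}\int\kappa(x,y)V(y)h(y)\,dy .$$
Moreover,
$$2\Gamma(x,y)|\varphi(x)\varphi(y)|\le\kappa(x,y)\frac{h(y)}{h(x)}\varphi(x)^2+\kappa(y,x)\frac{h(x)}{h(y)}\varphi(y)^2 .$$
Together these give the Schur estimate
$$\frac1{8\pi}\iint\Gamma(x,y)\,|\varphi(x)\varphi(y)|\,V(x)V(y)\,dx\,dy\le\int V\varphi^2\qquad(\varphi\in L^2(B_R)).\tag{7}$$

(i) Let $E$ be the intersection of $A_r$ with a closed octant. Lemma 6 gives $\Gamma\ge r/384$ on $E\times E$. Taking $\varphi=\mathbf 1_E$ in (7) yields $\int_EV\le C/r$. Now sum over the octants.

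(ii) Put $\varphi=w/|x|\in L^2(B_R)$. Multiply the equation by $Vw/|x|^2$, integrate and symmetrize:
$$\int V\varphi^2+\frac1{8\pi}\iint S(x,y)\,\varphi(x)\varphi(y)V(x)V(y)\,dx\,dy=\int V\varphi\,\frac g{|x|}.$$
Write $S=\Pi+(S-\Pi)$. By Lemma 6 and (7), the left side is at least $(1-\theta)\int V\varphi^2$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Proposition 8.** *For every admissible $P$, equation (6) with $\lambda=1$ has exactly one solution. If $P_0,P_1$ are admissible and $|P_1-P_0|\le\varepsilon|x|^2$, the corresponding solutions satisfy*
$$\int_{B_R}\Big(u_1^{\frac{1-q}2}-u_0^{\frac{1-q}2}\Big)^2\frac{dx}{|x|^2}\le C(q)\,\varepsilon^2R.\tag{8}$$

*Proof.* The functions $P_t=(1-t)P_0+tP_1$, $0\le t\le1$, are admissible. On the open set of positive functions in $C(\overline B_R)$ consider the smooth map
$$F(u,\lambda,t)=u-P_t-\lambda K(\mathbf 1_{B_R}u^{-q}).$$
Its zeros with $(\lambda,t)\in[0,1]^2$ satisfy $u\ge P_t\ge c>0$. They are therefore bounded in $C^1$, and they form a compact set.

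At a zero, $D_uF\,w=w+K(Vw)$ is a compact perturbation of the identity. It is injective, by Lemma 7(ii) if $\lambda>0$ and trivially if $\lambda=0$. Hence it is invertible.

By compactness and the implicit function theorem, the number of zeros over $(\lambda,t)$ is finite and locally constant on $[0,1]^2$. It equals one for $\lambda=0$, so it equals one everywhere. This proves existence and uniqueness.

For $\lambda=1$ the solution $u_t$ is $C^1$ in $t$, and $\dot u_t+K(V_t\dot u_t)=P_1-P_0$. Lemma 7(ii), followed by a dyadic summation of Lemma 7(i), gives
$$\int\frac{V_t\dot u_t^2}{|x|^2}\le C\varepsilon^2\int_{B_R}V_t|x|^2\le C\varepsilon^2R .$$
Since $\big(\partial_tu_t^{(1-q)/2}\big)^2=\frac{(q-1)^2}{4q}V_t\dot u_t^2$, integration in $t$ gives (8). ∎

A normalized solution solves (6) on every ball, with $\lambda=1$ and the admissible function
$$P=a+Q+K(\mathbf 1_{\mathbb R^3\setminus B_R}\,u^{-q}).\tag{9}$$
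By Lemma 7(i), every normalized solution therefore satisfies
$$\int_{A_r}q\,u^{-q-1}\le\frac{C_0}r\qquad(r>0).\tag{10}$$

**Corollary 9.** *Let $u_0,u_1$ be normalized solutions with the same data. If $u_1-u_0=O(|x|^\sigma)$ at infinity for some $\sigma<3/2$, then $u_0=u_1$.*

*Proof.* We have $|u_1^{-q}-u_0^{-q}|\le q(u_0^{-q-1}+u_1^{-q-1})|u_1-u_0|$. By (2) and (10), the functions (9) satisfy, for large $R$,
$$|P_1-P_0|\le\frac{|x|^2}{16\pi}\int_{|y|\ge R}\frac{|u_1^{-q}-u_0^{-q}|}{|y|}\,dy\le CR^{\sigma-2}|x|^2 .$$
The right side of (8) is then $O(R^{2\sigma-3})$, which tends to $0$ as $R\to\infty$. ∎

## 5. Existence and a priori growth

**Proposition 10.** *For every $a>0$ and $Q\in\mathcal Q$ there is a normalized solution with data $(a,Q)$. If normalized solutions $u_n$ have data converging to $(a,Q)$, then a subsequence converges locally uniformly to a normalized solution with data $(a,Q)$.*

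*Proof.* Let $u_n$ solve (6) with $R=n$, $\lambda=1$ and $P=a+Q$. Then $u_n\ge a$. Together with Lemma 7(i) and Hölder's inequality, this gives
$$\int_{A_r\cap B_n}u_n^{-q}\le C\min\big(r^3,r^{\frac{3-q}{q+1}}\big)\le Cr^\sigma,\qquad\sigma=\max\Big(\frac12,\frac{3-q}{q+1}\Big)<1 .$$
By Lemma 4, a subsequence converges locally uniformly to a solution $u\ge a$ of (3). The same bound gives $\int u^{-q}/|y|<\infty$. The second statement follows in the same way, using (10). ∎

We need two elementary estimates. First, $k(x,y)+k(x,-y)\ge2(|x|-|y|)_+$. Hence
$$Kf(x)\ge\frac{|x|}{16\pi}\int_{B_{|x|/2}}f\qquad\text{for even }f\ge0.\tag{11}$$

Second, let $d\ge1$, so that $p>0$. By scaling,
$$\int_{N^\perp}(Q(z)+h)^{-q}dz=\gamma h^{-p}\qquad(h>0),\tag{12}$$
where $0<\gamma<\infty$, and $\gamma=1$ if $d=3$. It follows that
$$\int_{A_r}(Q+h)^{-q}\le Cr^dh^{-p},\qquad\text{and}\qquad\int_{A_r}(Q+h)^{-q}\asymp r^dh^{-p}\ \text{ if }h=O(r^2).\tag{13}$$
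For the lower bound, integrate only over the points within distance $c\sqrt h$ of $N$.

**Lemma 11.** *Let $u=a+Q+v$ be a normalized solution, and put $m(r)=\int_{A_r}u^{-q}$.*

*(i) If $p\ge d$, then $m$ is bounded and $v\le C|x|\log(2+|x|)$. If $p>d$, then $\int u^{-q}<\infty$.*

*(ii) If $p<d$, then $m(r)\le Cr^{\alpha-1}$ for all $r>0$, and $v\le C|x|^\alpha$. Moreover $v\ge c|x|^\alpha$ for $|x|\ge2$, and $\int u^{-q}=\infty$.*

*Proof.* If $d=0$, then $u\ge Q$ gives $m(r)\le Cr^{3-2q}$. We use this bound in both parts.

(i) Since $u$ is convex, positive and tends to infinity, $u\ge c(1+|x|)$. Hence $u\ge c(1+|x|+Q)$. For $d\ge1$, (13) gives $m(r)\le Cr^{d-p}$. Also $m(r)\le Cr^3$. The claims follow from (2) by dyadic summation.

(ii) Let $d\ge1$. Distinguishing the cases $u\le h$ and $u>h$, we get
$$u^{-q}\le h\,u^{-q-1}+2^q(Q+h)^{-q}.$$
By (10) and (13), $m(r)\le C(h/r+r^dh^{-p})$. Take $h=r^\alpha$ and note that $d-\alpha p=\alpha-1$. Thus $m(r)\le Cr^{\alpha-1}$, as is also the case for $d=0$.

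Lemma 4 now gives $v\le C|x|^\alpha$. Hence $u^{-q}$ dominates the even function $f=(a+Q+C|y|^\alpha)^{-q}$. For $r\ge1$ we have $\int_{A_r}f\ge cr^{\alpha-1}$, by (13) if $d\ge1$ and directly if $d=0$. This and (11) give the remaining claims. ∎

## 6. Uniqueness

Let $u_j=a+Q+v_j$, $j=0,1$, be normalized solutions with the same data, and put $w=u_1-u_0$. Then
$$w=-K(Vw),\qquad\Delta^2w=Vw,\qquad V=q\int_0^1\big((1-t)u_0+tu_1\big)^{-q-1}dt.\tag{14}$$
By (10), $\int_{A_r}V\le C/r$.

If $p\ge d$, or if $p<d$ and $\alpha<3/2$, then $w=0$ by Lemma 11 and Corollary 9. This already covers all $Q$ when $q>5/3$. For the rest of this section we assume
$$p<d,\qquad \tfrac32\le\alpha<2 .$$

### 6.1. The case $d=3$

Here $Q=0$ and $q\le5/3$. We first show that every normalized solution is radial. Let $d\omega$ be the uniform probability measure on $S^2$.

**Lemma 12.** *Let $|x|=|x'|>0$, $s>0$ and $\tau\ge1$. If $1\le f\le\tau^2$ on $S^2$, then*
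$$\int k(x,s\omega)f(\omega)\,d\omega\le\tau\int k(x',s\omega)f(\omega)\,d\omega .$$

*Proof.* Divide $k(x,s\,\cdot)$ and $k(x',s\,\cdot)$ by their common mean, and call the results $F$ and $G$.

The variable $t=\hat x\cdot\omega$ is uniformly distributed on $[-1,1]$. The function
$$k(x,s\omega)=\sqrt{|x|^2+s^2-2|x|st}-s+|x|t$$
is nonnegative and concave in $t$. Rearrangement on an interval preserves concavity, since the length of a superlevel interval is a concave function of the level. So the increasing rearrangement $F^*$ of $F$ on $[0,1]$ is nonnegative and concave.

For a set $E\subset S^2$ of measure $e$, it follows that
$$\int_EF\ge e\int_0^1F^*(et)\,dt\ge e^2 .$$
The same holds for $G$. Taking complements gives $\int_EF\le2e-e^2$.

With $E=\{F>\tau G\}$ we conclude that
$$\int(F-\tau G)f\le1-\tau+(\tau^2-1)\int_E(F-\tau G)\le1-\tau+(\tau^2-1)\big(2e-(1+\tau)e^2\big)\le0,$$
because $2e-(1+\tau)e^2\le1/(1+\tau)$. ∎

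For a normalized solution $u=a+v$, put $\Lambda=\sup\{u(x)/u(x'):|x|=|x'|\}$. This is finite by Lemma 11(ii). On each sphere about $0$, the maximum of $u^{-q}$ is at most $\Lambda^q$ times its minimum. Lemma 12 gives $v(x)\le\Lambda^{q/2}v(x')$ whenever $|x|=|x'|$. Hence $\Lambda\le\Lambda^{q/2}$. Since $q<2$, we get $\Lambda=1$.

Thus $w$ and $V$ are radial. Put $\mathcal If(r)=\int_0^rt^{-2}\int_0^ts^2f(s)\,ds\,dt$. From $\Delta^2w=Vw$ and $w(0)=0$ we obtain
$$w=\tfrac16\Delta w(0)\,r^2+\mathcal I^2(Vw).$$
This is a Volterra equation with nonnegative kernel. Iteration shows that $w=0$ if $\Delta w(0)=0$, and that $|w|\ge|\Delta w(0)|\,r^2/6$ otherwise. Since $w=o(r^2)$, we conclude that $w=0$.

### 6.2. The case $d\le2$

We blow down first the solutions and then their difference. In Steps 1–3 we assume $d\in\{1,2\}$. Then $\alpha\ge3/2$ implies $0<p\le1$.

**Step 1: the limit operator.** Put $K_Nf(x)=\frac1{8\pi}\int_Nk(x,y)f(y)\,dy$, with Lebesgue measure on $N$. By homogeneity and orthogonal invariance,
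$$K_N(|y|^{\sigma-d-1})(x)=H(\sigma)|x|^\sigma\qquad(x\in N,\ 1<\sigma<2),$$
where $0<H(\sigma)<\infty$. We claim that
$$p\,H(\sigma)\le H(\alpha)\qquad\text{for }\tfrac32\le\sigma\le\alpha.\tag{15}$$

If $d=1$, direct integration gives $H(\sigma)=1/(4\pi\sigma(\sigma-1))$, and $p\alpha=2-\alpha$. So
$$\frac{pH(\sigma)}{H(\alpha)}=\frac{(2-\alpha)(\alpha-1)}{\sigma(\sigma-1)}\le\frac13 .$$

If $d=2$, applying the Laplacian of the plane $N$ gives
$$8\pi\sigma^2H(\sigma)=\int_{\mathbb R^2}\frac{|y|^{\sigma-3}}{|e_1-y|}\,dy .$$
The right side is convex in $\sigma$. The substitution $y\mapsto y/|y|^2$ shows that it is invariant under $\sigma\mapsto3-\sigma$. So it is nondecreasing on $[\frac32,2)$. Since $\alpha=3/(p+1)$,
$$\frac{pH(\sigma)}{H(\alpha)}\le\frac{p\alpha^2}{\sigma^2}\le\frac{4p}{(p+1)^2}\le1 .$$
This proves (15).

Finally, $k(x,tx)=2(1-t)|x|>0$ for $0<t<1$ and $x\neq0$. So for $x\in N\setminus\{0\}$,
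$$f\ge0\text{ on }N\ \text{ and }\ f>0\text{ near }x\quad\Longrightarrow\quad K_Nf(x)>0.\tag{16}$$

**Step 2: concentration on $N$.** Let $u=a+Q+v$, where $v$ is a convex combination of $v_0$ and $v_1$. Suppose that $R_n\to\infty$ and that $g_n=R_n^{-\alpha}(a+v(R_n\cdot))$ converges locally uniformly to $g$. By Lemma 11, $g\asymp|y|^\alpha$.

With $\epsilon_n=R_n^{\alpha/2-1}\to0$ we have
$$u(R_ny)=R_n^\alpha\big(\epsilon_n^{-2}Q(y)+g_n(y)\big),\qquad R_n^{4-\alpha(q+1)}=\epsilon_n^{-(3-d)} .$$
Integrate against a function in $C_c(\mathbb R^3\setminus\{0\})$, and substitute $y=y'+\epsilon_nz$ with $y'\in N$ and $z\in N^\perp$. On the support of the test function, $g_n\ge c>0$ for large $n$, so dominated convergence applies. Using (12) and its derivative in $h$, we obtain
$$R_n^{4-\alpha}u^{-q}(R_ny)\,dy\to\gamma g^{-p}\,dy|_N,\qquad qR_n^4u^{-q-1}(R_ny)\,dy\to p\gamma g^{-p-1}\,dy|_N,\tag{17}$$
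vaguely on $\mathbb R^3\setminus\{0\}$. The domination is uniform over all convex combinations.

**Step 3: blow-down of a solution.** Fix $j\in\{0,1\}$. Let $\mathcal G$ be the set of locally uniform subsequential limits, as $R\to\infty$, of
$$R^{-\alpha}v_j(R\,\cdot)=K\big(R^{4-\alpha}u_j^{-q}(R\,\cdot)\big).$$
By Lemmas 4 and 11, $\mathcal G$ is nonempty and compact. It is invariant under $g\mapsto t^{-\alpha}g(t\,\cdot)$. By (17) and Lemma 4, every $g\in\mathcal G$ satisfies $g=\gamma K_N(g^{-p})$.

Let $\lambda>0$ and $\Lambda$ be the minimum and maximum of $g(x)$ over $g\in\mathcal G$ and $x\in N\cap S^2$. Then $\lambda|y|^\alpha\le g(y)\le\Lambda|y|^\alpha$ on $N$ for every $g\in\mathcal G$. Since $-\alpha p=\alpha-d-1$, the equation gives
$$\lambda\ge\gamma H(\alpha)\Lambda^{-p}.$$

Suppose $\Lambda>\lambda$. At a maximizing pair $(g,x)$ we have $g(y)>\lambda|y|^\alpha$ near $x$. So (16) gives $\Lambda<\gamma H(\alpha)\lambda^{-p}$. Hence $\Lambda/\lambda<(\Lambda/\lambda)^p$, which is impossible for $p\le1$.

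Therefore every $g\in\mathcal G$ satisfies
$$g(y)=\lambda|y|^\alpha\ \text{ on }N,\qquad\lambda^{p+1}=\gamma H(\alpha).\tag{18}$$
The constant $\lambda$ is the same for $j=0$ and $j=1$.

**Step 4: blow-down of the difference.** Now let $d\in\{0,1,2\}$, and suppose $w\not\equiv0$. Put
$$W(r)=\max_{\overline B_r}|w|,\qquad\sigma=\limsup_{r\to\infty}\frac{\log W(r)}{\log r}.$$
Corollary 9 and Lemma 11 give $\frac32\le\sigma\le\alpha<2$. We claim that there are radii $R_n\to\infty$ (Pólya peaks) with
$$W(tR_n)\le W(R_n)\max\big(t^{\sigma-1/n},t^{\sigma+1/n}\big)\qquad\text{for all }t>0.\tag{19}$$

To see this, let $\phi(\tau)=\log W(e^\tau)-\sigma\tau\in[-\infty,\infty)$. By (2), $|w|\le C|x|^2$, so $\phi(\tau)\to-\infty$ as $\tau\to-\infty$. Also $\limsup_{\tau\to\infty}\phi(\tau)/\tau=0$. Hence, for fixed $n$ and $T$, the function $\phi(\tau)-|\tau-T|/n$ attains its maximum at some $\tau_T$. It follows that
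$$\phi(\tau)\le\phi(\tau_T)+|\tau-\tau_T|/n\quad\text{for all }\tau,\qquad \phi(T)\le\phi(\tau_T)-|T-\tau_T|/n .$$
Let $T\to\infty$ along a sequence with $\phi(T)/T\to0$. The second inequality forces $\tau_T\to\infty$. Choose $T$ with $\tau_T\ge n$ and put $R_n=e^{\tau_T}$. The first inequality is then (19).

Put $w_n=w(R_n\cdot)/W(R_n)$ and $\mu_n=R_n^4V(R_ny)\,dy$. By (14),
$$w_n=-K(w_n\mu_n),\qquad\mu_n(A_r)\le C/r .$$
By (19) and $1<\sigma<2$, the measures $w_n\mu_n$ satisfy the hypothesis of Lemma 4 for large $n$. Along a subsequence, $w_n\to w_\infty$ locally uniformly, with
$$|w_\infty|\le|x|^\sigma,\qquad\max_{\overline B_1}|w_\infty|=1 .$$

If $d=0$, then $V\le C|y|^{-2q-2}$. Since $q>1$, we get $\mu_n\to0$ vaguely away from $0$. Lemma 4 gives $w_\infty=0$, a contradiction.

If $d\in\{1,2\}$, pass to a further subsequence along which the blow-downs of both $v_0$ and $v_1$ converge. By (14), (17) and (18),
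$$\mu_n\to\frac p{H(\alpha)}|y|^{-d-1}dy|_N .$$
By Lemma 4, $w_\infty$ belongs to the set $\mathcal W$ of continuous functions $f$ on $\mathbb R^3$ with
$$|f|\le|x|^\sigma,\qquad f=-\frac p{H(\alpha)}K_N\big(|y|^{-d-1}f\big).$$
This set is compact by Lemma 4, and it is invariant under $f\mapsto\pm t^{-\sigma}f(t\,\cdot)$.

Let $L$ be the maximum of $f(x)$ over $f\in\mathcal W$ and $x\in N\cap S^2$. Then $|f|\le L|y|^\sigma$ on $N$ for all $f\in\mathcal W$. We have $L>0$, because $w_\infty\not\equiv0$ and an element of $\mathcal W$ that vanishes on $N$ vanishes everywhere.

At a maximizing pair $(f,x)$, the function $f+L|y|^\sigma$ is nonnegative on $N$ and positive near $x$. So (16) and (15) give
$$L=f(x)<L\,\frac{pH(\sigma)}{H(\alpha)}\le L,$$
a contradiction.

Hence $w\equiv0$ in all cases.

## 7. Proofs of the main results

**Proof of Theorem 1.** Part (a) is in Proposition 5. Part (b) follows from Propositions 5 and 10 and Section 6. So the map in (c) is a bijection. It is continuous by Proposition 10 and uniqueness.

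For the inverse, suppose $u_n=U_{a_n,Q_n}(\cdot-x_n)$ converges locally uniformly to $u=U_{a,Q}(\cdot-x_0)$. By convexity and uniqueness of the minimum point, $x_n\to x_0$ and $a_n\to a$. The forms $Q_n$ are bounded, since $0\le Q_n\le u_n(x_n+\cdot)$. By the continuity just proved, every limit point $Q'$ of $(Q_n)$ satisfies $U_{a,Q'}=U_{a,Q}$. Hence $Q'=Q$. ∎

**Proof of Corollary 2.** An isometry preserving $U_{a,Q}$ fixes its minimum point $0$. For $O\in O(3)$, uniqueness gives $U_{a,Q}\circ O=U_{a,Q\circ O}$. This equals $U_{a,Q}$ exactly when $Q\circ O=Q$. The other claims follow by diagonalizing $Q$, because $\lim u/|x|^2$ exists exactly when $Q$ is a multiple of $|x|^2$. ∎

**Proof of Theorem 3.** Write $u=U_{a,Q}$. This function is even by Corollary 2. The case $p<d$ is Lemma 11(ii).

Let $p>d$. Then $u^{-q}\in L^1$ by Lemma 11(i), and $\int\hat y\,u^{-q}\,dy=0$ by evenness. Hence
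$$v(x)=\frac1{8\pi}\int(|x-y|-|y|)\,u^{-q}(y)\,dy .$$
Dominated convergence gives $v/|x|\to\beta$. In particular, no linear term occurs in the directions of $N$.

Let $p=d$, and put $M(r)=\int_{B_r}u^{-q}$. Since $m$ is bounded, $M(r)\asymp M(r/2)$ and $M(r)\le C\log r$ for large $r$. By (2) and (11),
$$c|x|\,M(|x|/2)\le v(x)\le C|x|\,\big(M(|x|)+1\big).$$
So $v\asymp|x|\,M(|x|)$ at infinity.

Estimate (13) with $h\asymp rM(r)$ now gives
$$M(r)-M(r/2)=m(r)\asymp M(r)^{-d}.$$
For $d=0$ the same relation holds, because then $u\asymp|x|^2$ and $q=3/2$. Hence $M(r)^{d+1}-M(r/2)^{d+1}\asymp1$. Summing over dyadic radii gives $M(r)\asymp(\log r)^{1/(d+1)}$. Thus $\beta=\infty$, and $v$ has the stated growth. ∎
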